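\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pol}{\mathcal{P}(^N X)}
\newcommand{\ptensN}{\widehat{\otimes}_{\pi,s,N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Daugavet property of symmetric tensor products]{A short proof of the
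Daugavet property for projective symmetric tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Daugavet property; symmetric tensor product; homogeneous polynomial;
$L_1$-preduals}
\subjclass[2020]{Primary 46B04; Secondary 46B20, 46B28, 46G25}

\begin{abstract}
Mart\'in and Rueda Zoca showed that every projective symmetric tensor product
of $X$ has the Daugavet property when $X$ is an $L_1$-predual with the Daugavet
property or a vector-valued $L_1$-space over an atomless measure. We give a
short direct proof, for real and complex scalars and in every degree. A single
lemma, proved by adding up Taylor estimates, locates a point at which a given
polynomial almost attains its norm. An explicit polynomial then shows that the
corresponding elementary tensor witnesses the Daugavet property.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Daugavet property} of a Banach space $X$ is the requirement that
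\[
\|\mathrm{Id}+T\|=1+\|T\|
\]
for all rank-one operators $T$ on $X$. The model examples are $C[0,1]$ and
$L_1[0,1]$, and the general theory rests on a reformulation in terms of slices
due to Kadets, Shvidkoy, Sirotkin and Werner \cite{kssw}.

Werner \cite[Section 6]{werner} asked whether the property is preserved by
projective tensor products. Hamad \cite{hamad} has recently constructed a
counterexample, but the answer is positive for many classical spaces. Rueda
Zoca, Tradacete and Villanueva \cite{rtv} proved this for $L_1$-preduals, and
they also treated symmetric tensor products of odd degree of $C(K)$ spaces.
Mart\'in and Rueda Zoca then obtained the following result, whose proof is the
subject of this note.

\begin{theorem}[{\cite[Theorem 1.1]{mr}}]\label{theo:main}
Let $X$ be a real or complex Banach space of one of the following types:
\begin{enumerate}[(1)]
\item an $L_1$-predual with the Daugavet property;
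\item a space $L_1(\mu,Y)$, where $\mu$ is an atomless $\sigma$-finite positive
measure and $Y$ is a non-zero Banach space.
\end{enumerate}
Then $\ptensN X$ has the Daugavet property for every positive integer $N$.
\end{theorem}

The argument in \cite{mr} has two stages. The first establishes a polynomial
form of the weak operator Daugavet property (WODP) for $X$. For $L_1$-preduals
it passes through a description of Daugavet-points, $c_0$-sequences in the
bidual, the Aron--Berner extension and the Davie--Gamelin theorem \cite{dg}.
For $L_1(\mu,Y)$ it relies on the work of Mart\'in, Mer\'i and Popov
\cite{mmp}. The second stage \cite[Theorem 5.12]{mr} builds operators on the
tensor product which control several points at once.

The shortest route that we know of is due to Dantas, Mart\'in and Perreau
\cite{dmp}. They showed that the Daugavet property and the WODP imply their
polynomial versions, by combining Shvidkoy's lemma on weakly open sets
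\cite{shv} (a consequence of Bourgain's lemma) with the multilinear averaging
construction of \cite{dg}. For the second stage they invoke
\cite[Theorem 5.12]{mr}.

We replace the first stage by Lemma~\ref{lemma:cone}, which covers both classes
of spaces. As in \cite{dg,dmp}, the point we look for is an average of vectors
chosen one after another. The simplification is that each choice has to satisfy
just \emph{one} linear inequality, given by the derivative of the polynomial.
Slices are therefore enough, and we need neither weakly open sets nor estimates
for mixed multilinear terms. Exchanging one summand at a time and adding up the
Taylor remainders is the device of Lindeberg's proof of the central limit
theorem \cite{lindeberg}. We replace the second stage by a formula for one
norming polynomial, so that no operator on the tensor product and no variant of
the Daugavet property appears.

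Section~\ref{sect:notation} recalls the three classical linear facts that we
use. Section~\ref{sect:norming} contains the lemma and its two applications,
and Theorem~\ref{theo:main} is proved in Section~\ref{sect:tensor}.

\section{Notation and preliminary results}\label{sect:notation}

The scalar field $\K$ is $\R$ or $\C$, and $B_X$ and $S_X$ are the closed unit
ball and the unit sphere of $X$. A \emph{slice} of $B_X$ is a non-empty set
$\{u\in B_X\colon \varphi(u)>a\}$, where $\varphi\colon X\to\R$ is continuous
and real-linear and $a\in\R$. We call $X$ an \emph{$L_1$-predual} if $X^*$ is
isometric to an $L_1$-space. For $v\in L_1(\mu,Y)$ we put
$\supp v=\{t\colon v(t)\neq0\}$, a set defined up to null sets.

We write $\Pol$ for the space of continuous $N$-homogeneous polynomials
$P\colon X\to\K$, with the norm $\|P\|=\sup_{B_X}|P|$. Each of them has the
form $P(x)=\check P(x,\ldots,x)$ for a bounded symmetric $N$-linear form
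$\check P$. The space $\ptensN X$ is the closed linear span of the tensors
$x^N=x\otimes\cdots\otimes x$. One has $\|x^N\|=\|x\|^N$, and the dual of
$\ptensN X$ is isometrically $\Pol$ under the pairing
$\langle P,x^N\rangle=P(x)$; see \cite{flo}. Since $P(\omega x)=\omega^NP(x)$,
we have
\begin{equation}\label{eq:sign}
\sup_{B_X}\re P=\|P\|\qquad\text{unless $\K=\R$ and $N$ is even.}
\end{equation}

We shall use the following classical results.
\begin{enumerate}[(A)]
\item \cite[Lemmas 2.1 and 2.2]{kssw} A Banach space $Z$ has the Daugavet
property exactly when $\sup_{w\in S}\|z+w\|=2$ for all $z\in S_Z$ and all
slices $S$ of $B_Z$.
\item \cite[Lemma 2.8]{kssw} If $X$ has the Daugavet property, $F\subset X$ is
a finite-dimensional subspace and $0<\beta<1$, then every slice of $B_X$
contains a point $u$ with $\|f+u\|\geq\beta(\|f\|+1)$ for all $f\in F$.
\item If $X$ is an $L_1$-predual, $F\subset X$ is a finite-dimensional subspace
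and $\eps>0$, then every linear map $T_0\colon F\to X$ extends to an operator
$T\colon X\to X$ with $\|T\|\leq(1+\eps)\|T_0\|$. This is
\cite[Theorem 6.1]{linds} for real scalars; see \cite{hustad,lima} for complex
scalars.
\end{enumerate}
The condition in (A) depends only on the underlying real space, so the complex
case of (B) follows from the real one.

\section{Almost norming points for polynomials}\label{sect:norming}

The aim of this section is to show that a polynomial almost attains its norm at
points in a convenient position.

\begin{proposition}\label{prop:points}
Let $P\in\Pol$ satisfy $\sup_{B_X}\re P=1$, and let $0<\eps<1$.
\begin{enumerate}[(a)]
\item If $X$ has the Daugavet property and $E\subset X$ is a finite-dimensional
subspace, there is $y\in S_X$ such that $\re P(y)>1-\eps$ and
\[
\|e+\lambda y\|\geq(1-\eps)(\|e\|+|\lambda|)\qquad(e\in E,\ \lambda\in\K).
\]
\item If $X=L_1(\mu,Y)$ with $\mu$ atomless, and $\delta>0$, there is
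$y\in S_X$ such that $\re P(y)>1-\eps$ and $\mu(\supp y)<\delta$.
\end{enumerate}
\end{proposition}

Both statements are essentially known: compare \cite{dmp} together with
\cite[Lemma 5.10]{mr} for (a), and the proof of \cite[Theorem 3.3]{mmp} for
(b). We derive them from the following lemma. By a \emph{cone} we mean a set
$G$, not necessarily convex, with $0\in G$ and $tG\subset G$ for all $t>0$.

\begin{lemma}\label{lemma:cone}
Let $G$ be a cone in a Banach space $X$ such that
\begin{equation}\label{eq:step}\tag{$\star$}
\text{for each $v\in G$, every slice of $B_X$ contains some $u$ with
$v+u\in G$.}
\end{equation}
If $P\in\Pol$ satisfies $\sup_{B_X}\re P=1$ and $0<\eps<1$, then
$\re P(y)>1-\eps$ for some $y\in G\cap S_X$.
\end{lemma}

\begin{proof}
For $a\in B_X$ put $\varphi_a(d)=N\re\check P(a,\ldots,a,d)$. By the binomial
formula, with $C=3^N\|\check P\|$,
\begin{equation}\label{eq:taylor}
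\re P(a+td)\geq\re P(a)+t\varphi_a(d)-Ct^2\qquad(\|d\|\leq2,\ 0<t\leq1).
\end{equation}
Fix $x\in B_X$ with $\re P(x)>1-\eps/2$ and an integer $k>2(1+C)/\eps$. We
choose $u_1,\ldots,u_k\in B_X$ successively, keeping $u_1+\cdots+u_j$ in $G$,
and we write
\[
y_j=\frac{u_1+\cdots+u_j+(k-j)x}{k}\in B_X\qquad(0\leq j\leq k).
\]
Suppose that $u_1,\ldots,u_{j-1}$ have been chosen. The set
\[
\{u\in B_X\colon\varphi_{y_{j-1}}(u-x)>-1/k\}
\]
contains $x$, so it is a slice. By \eqref{eq:step}, it contains a point $u_j$
with $u_1+\cdots+u_j\in G$. As $y_j=y_{j-1}+\frac1k(u_j-x)$, inequality
\eqref{eq:taylor} gives
\[
\re P(y_j)\geq\re P(y_{j-1})-\frac{1+C}{k^2}.
\]
Adding these $k$ inequalities, we get
$\re P(y_k)\geq\re P(x)-(1+C)/k>1-\eps$. Finally, $y_k\in G$ and
$0<\|y_k\|\leq1$, so $y=y_k/\|y_k\|$ works by homogeneity.
\end{proof}

It remains to choose the right cone in each case.

\begin{proof}[Proof of Proposition~\ref{prop:points}]
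(a) Let $G$ be the cone of those $v\in X$ for which there is
$\gamma\in(1-\eps,1]$ with
\[
\|e+v\|\geq\gamma(\|e\|+\|v\|)\qquad(e\in E).
\]
Given such $v$ and $\gamma$, take $\beta<1$ with $\beta\gamma>1-\eps$. By (B)
for $F=E+\K v$, every slice contains a point $u$ such that, for all $e\in E$,
\[
\|e+v+u\|\geq\beta(\|e+v\|+1)\geq\beta\gamma(\|e\|+\|v\|+1)
\geq\beta\gamma(\|e\|+\|v+u\|).
\]
Thus \eqref{eq:step} holds, and Lemma~\ref{lemma:cone} provides
$y\in G\cap S_X$ with $\re P(y)>1-\eps$. This gives the required inequality for
$\lambda=1$, and hence for all $\lambda$, because $E$ is a subspace.

(b) Let $G=\{v\in X\colon\mu(\supp v)<\delta\}$. Fix $v\in G$ and a slice $S$.
By density, $S$ contains a non-zero simple function $s$. Since $\mu$ is
atomless, $\supp s$ can be split into finitely many sets $A_i$ with
$0<\mu(A_i)<\delta-\mu(\supp v)$. As $\sum_i\|s\chi_{A_i}\|=\|s\|$, the
function $s$ is a convex combination of the functions
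\[
u_i=\frac{\|s\|}{\|s\chi_{A_i}\|}\,s\chi_{A_i}\in B_X.
\]
The set $B_X\setminus S$ is convex, so some $u_i$ lies in $S$, and
$v+u_i\in G$. Thus \eqref{eq:step} holds and Lemma~\ref{lemma:cone} applies.
\end{proof}

\section{Daugavet property of the symmetric tensor products}\label{sect:tensor}

We now show that $y^N$, with $y$ as in Proposition~\ref{prop:points}, is the
point required by (A). The operator $T$ used below for $L_1$-preduals comes
from \cite{rtv} and \cite[Proposition 5.9]{mr}. Cutting out a set of small
measure is also the idea behind \cite[Proposition 5.11]{mr}.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $Z=\ptensN X$. Fix $z\in S_Z$ and a slice
\[
S=\{w\in B_Z\colon\re\langle P,w\rangle>1-\alpha\},
\]
where $P\in\Pol$, $\|P\|=1$ and $0<\alpha<1$. By (A), it is enough to prove
that $\sup_{w\in S}\|z+w\|=2$. By density, we may assume that
$z=\sum_{i=1}^n\lambda_ix_i^N$. Replacing $(z,P)$ by $(-z,-P)$ does not change
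the supremum, so we may also assume that $\sup_{B_X}\re P=1$. Choose
$Q\in\Pol$ with $\|Q\|=\langle Q,z\rangle=1$, and let $0<\eps<\alpha$. Note
that $y^N\in S$ whenever $y\in S_X$ and $\re P(y)>1-\eps$.

\smallskip
\emph{Case \textup{(1)}: $X$ is an $L_1$-predual with the Daugavet property.}
Take $y$ from Proposition~\ref{prop:points}(a) for $E=\lin\{x_1,\ldots,x_n\}$.
Put $c=\sup_{B_X}\re Q\in[0,1]$ and choose $x'\in B_X$ with
$\re Q(x')>c-\eps$. The formulas
\[
T(e+\lambda y)=e+\lambda x',\qquad g(e+\lambda y)=\lambda
\]
define linear maps on $E\oplus\K y$ of norm at most $1/(1-\eps)$. By (C) and
the Hahn--Banach theorem, they extend to $T\colon X\to X$ and $g\in X^*$ of
norm at most $M=(1+\eps)/(1-\eps)$. Define $R\in\Pol$ by
\[
R(x)=Q(Tx)+(1-c)\,g(x)^N.
\]
Then $\|R\|\leq M^N$. This is clear if $c=1$. If $c<1$, then $\K=\R$ and $N$ is
even by \eqref{eq:sign}, so $g(x)^N\geq0$ and
\[
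-M^N\leq Q(Tx)\leq R(x)\leq cM^N+(1-c)M^N=M^N\qquad(x\in B_X).
\]
Since $R=Q$ on $E$, we have $\langle R,z\rangle=1$. Moreover,
$\re R(y)=\re Q(x')+1-c>1-\eps$. Therefore
\[
\|z+y^N\|\geq(2-\eps)\left(\frac{1-\eps}{1+\eps}\right)^N.
\]

\smallskip
\emph{Case \textup{(2)}: $X=L_1(\mu,Y)$.}
By the absolute continuity of the integral and the continuity of $Q$, there is
$\delta>0$ such that
\begin{equation}\label{eq:small}
\sum_{i=1}^n|\lambda_i|\Bigl(|Q(x_i-x_i\chi_A)-Q(x_i)|+\|x_i\chi_A\|^N\Bigr)
<\eps\qquad\text{whenever }\mu(A)<\delta.
\end{equation}
Take $y$ from Proposition~\ref{prop:points}(b), put $A=\supp y$, and choose
$g\in S_{X^*}$ with $g(y)=1$. Define $R\in\Pol$ by
\[
R(x)=Q(x-x\chi_A)+g(x\chi_A)^N.
\]
Then $|R(x)|\leq\|x-x\chi_A\|^N+\|x\chi_A\|^N\leq\|x\|^N$, so $\|R\|\leq1$.
Also $R(y)=1$, and $|\langle R,z\rangle-1|<\eps$ by \eqref{eq:small}. Therefore
\[
\|z+y^N\|>2-\eps.
\]

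\smallskip
In both cases $y^N\in S$, and letting $\eps\to0$ gives
$\sup_{w\in S}\|z+w\|=2$.
\end{proof}

We close with a comment on real spaces and even degree.

\begin{remark}
The term $(1-c)g^N$ cannot be dropped from Case (1). Indeed, let $\K=\R$, let
$N$ be even, and take $x\in S_X$ and $f\in S_{X^*}$ with $f(x)=1$. Then
$Q=-f^N$ norms $z=-x^N$, but $Q\circ T\leq0$ for every operator $T$. The same
obstacle arises in the October 2020 arXiv version of \cite{mr} (we have not
compared the journal version). There, the last computation in the proof of
Theorem 5.12 uses the identity
$\sign(\mu_k)T(y_k)^N=T(\sign(\mu_k)y_k)^N$, which fails for even $N$ and
$\mu_k<0$. The proof above establishes Theorem~\ref{theo:main} in this case as
well. We make no claim about the additional assertion of
\cite[Theorem 5.12]{mr} that the tensor product has the WODP.
\end{remark}

\end{document}
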